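# Exact laws of slow relaxation with active photons in frustrated cavity QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive logarithmic and algebraic relaxation for the disordered many-body spin-boson model of multimode cavity QED from its full quantum dynamics. The results are asymptotic in strong coupling and in the number of modes per spin. For weak frustration, and at any fixed ratio of photon frequency to transverse field, we obtain the relaxation curve in closed form in the thermodynamic limit. Half of the magnetization is lost quickly, and the rest decays as an explicit function of the logarithm of time. This decay ends in an algebraic tail whose exponent we compute. In the Sherrington–Kirkpatrick limit these laws become lower bounds, and we prove that frustration slows the logarithmic decay further. The origin of the slow dynamics is the photon-number distribution created by the quench, which gives identical spins an exponentially broad range of tunneling rates.

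---

*Introduction* — A bosonic environment usually helps a quantum system to forget its initial state. At strong coupling it can do the opposite, because a spin that displaces an oscillator must drag it along in order to flip. Multimode cavities combine this effect with frustration. Their photons mediate interactions of either sign, which can produce spin glasses and associative memories [1–4], and glassy order has now been observed in such cavities [5,6].

Kelly, Rey and Marino [7] asked how these systems relax when the photons remain dynamical. Using the discrete truncated Wigner approximation (DTWA) with many modes per spin, they found logarithmic relaxation for fast photons. For resonant photons they found algebraic relaxation, with a fitted exponent near 0.75. A later large-spin expansion of the Keldysh effective action [8] gave faster relaxation than DTWA for small spins. Mean-field equations are exact for a fixed number of modes [9], but that result does not cover an extensive number. To our knowledge, neither form of slow relaxation has been derived for spins one-half without an uncontrolled approximation.

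In this work we give such a derivation for the quench of Ref. [7], in the limit of many modes per spin. Table I summarizes the results. All proofs are in the Supplemental Material (SM).

| Time window | Weak frustration, any $\omega/h$ | Finite $J/h$, fast photons |
|---|---|---|
| $ht\sim\eta^{3/4}$ | decay to a plateau $1/2$ | — |
| $\ln hT=\tau\sqrt\eta$ | logarithmic, $m(\tau)$ | at least $m(\tau/2)$ |
| $\ln hT=\tau\eta^2$, $\tau<2$ | algebraic, exponent $\gamma(\tau)<1/2$ for generic parameters | exponent at most $\gamma(\tau)$, and at most $\frac34\gamma(\frac34\tau)$ if $\tau<1$ |

TABLE I. Relaxation of the magnetization at large dimensionless coupling $\eta$. The functions $m$ and $\gamma$ are given in Eqs. (8) and (9).

*The model* — We consider $N_s$ spins, described by Pauli matrices, and $N_b=\alpha N_s$ degenerate modes with $\alpha\ge1$:

$$H=\sum_{j,\lambda}g_{j\lambda}\sigma^x_j(a_\lambda+a_\lambda^\dagger)+h\sum_j\sigma_j^z+\omega\sum_\lambda a^\dagger_\lambda a_\lambda .\tag{1}$$

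The couplings are independent centered Gaussians of variance $\sigma^2\omega/[2(N_s+N_b)]$. The spins start along $\hat x$ and the photons start in the vacuum. We follow the magnetization and its time average,

$$M(t)=\frac1{N_s}\sum_j\langle\sigma^x_j(t)\rangle,\qquad \overline M(T)=\int_0^\infty\frac{dt}{T}\,e^{-t/T}M(t).$$

Two combinations of the parameters control the dynamics:

$$\eta^2=\frac{g^2}{\omega^2}=\frac{\sigma^2}{2\omega}\frac{\alpha}{1+\alpha},\qquad J=\frac{\sigma^2\sqrt\alpha}{1+\alpha}=\frac{2\eta^2\omega}{\sqrt\alpha}.\tag{2}$$

Here $g^2$ is the mean of $\sum_\lambda g_{j\lambda}^2$, so $\eta$ is the displacement that a spin imposes on the photons. The scale $J$ is the typical field that a spin receives from all the others, and it measures frustration.

*Methods* — We rotate the modes so that each spin has an oscillator of its own. Let $G=(g_{j\lambda})$, $Q=(GG^T)^{1/2}$ and $\delta=\|Q/g-1\|$. At $\delta=0$ the system consists of independent Rabi models with coupling $g$, whose magnetization we call $M_R$. For every $N_s$ and every realization of the disorder,

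$$|M(t)-M_R(t)|\le 6g\,\delta\,t\left[4\eta(1+\delta)+\sqrt{2+4h/\omega}\right].\tag{3}$$

In the thermodynamic limit $\delta\le\alpha^{-1/2}$ almost surely. At strong coupling the error is therefore $O(Jt)$, and it grows only linearly in time.

The spectrum of each Rabi model consists of parity doublets with splittings $\Delta_n$. For any fixed $h/\omega$, and uniformly in time,

$$M_R(t)=\sum_n p_n\cos(\Delta_nt)+O(\eta^{-1/2}\ln\eta),\qquad p_n=e^{-\eta^2}\frac{\eta^{2n}}{n!}.\tag{4}$$

This is the form of the displaced-oscillator approximation [10,11], which is usually derived for $h\ll\omega$. Wolf, Kollar and Braak [12] observed that small doublet splittings dominate $\langle\sigma^x\rangle$ at strong coupling, and tunneling pictures of the Rabi model appear in Refs. [13,14]. We need estimates that hold at $\omega=h$ and for exponentially long times, and we prove them in the SM. They are tools for the many-body laws below.

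*Time scales* — The two spin orientations displace the oscillator into two wells, which cross at the energy of level $n=\eta^2$. The photon vacuum sits exactly at this crossing. The Poisson distribution $p_n$ therefore places half of its weight above the barrier and half below.

Above the barrier the spin flips on the time scale $\eta^{3/4}/h$. Below the barrier it must tunnel. For $n\le\eta^2-\eta^{3/4}$ and $\nu=(n+\frac12)/\eta^2$,

$$\ln\frac{|\Delta_n|}{\omega}=-\eta^2S(\nu)+O(\ln\eta),\qquad S(\nu)=2\sqrt{1-\nu}-2\nu\,\mathrm{artanh}\sqrt{1-\nu}.\tag{5}$$

Typical levels below the barrier have $\eta^2S\sim\sqrt\eta$. Deep levels have $\eta^2S\sim\eta^2$, but they carry only the weight $e^{-\eta^2I(\nu)}$, where

$$I(\nu)=1-\nu+\nu\ln\nu .\tag{6}$$

Exponentially distributed rates are a familiar source of logarithmic relaxation in glasses [15]. Here the quantum fluctuations of the photon number produce them.

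*Dynamical responses* — We fix any $h/\omega>0$ and take $N_s\to\infty$ first. We then let $\eta\to\infty$, with $\alpha$ large as specified below. The following statements hold almost surely, for every limit point of $M$ as $N_s\to\infty$.

(i) *Plateau.* For $ht=\theta\eta^{3/4}$ and $\alpha\ge\eta^6$,

$$M(t)\to\frac12+\int_0^\infty\frac{dz}{\sqrt{2\pi}}\,e^{-z^2/2}\,\mathcal J_0\!\left(\sqrt{2/\pi}\;\theta z^{-1/4}\right),\tag{7}$$

where $\mathcal J_0$ is the Bessel function. The right side tends to $1/2$ at large $\theta$.

(ii) *Logarithmic relaxation.* For $\ln\omega T=\tau\sqrt\eta$ with $\tau>0$, and $\alpha\ge(\omega T)^3$,

$$\overline M(T)\to m(\tau)=\frac12\,\mathrm{erfc}\!\left[\frac1{\sqrt2}\left(\frac{3\tau}4\right)^{2/3}\right].\tag{8}$$

The time average is not essential here, since also $T^{-1}\int_0^T|M(t)-m(\tau)|^2dt\to0$.

(iii) *Algebraic relaxation.* For $\ln\omega T=\tau\eta^2$ with $0<\tau<2$, and $\alpha\ge(\omega T)^3$,

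$$\overline M(T)=(\omega T)^{-\gamma(\tau)+o(1)},\qquad \gamma(\tau)=\frac{I(\nu_\tau)}{\tau},\qquad S(\nu_\tau)=\tau .\tag{9}$$

The lower bound in Eq. (9) holds for all parameters. The upper bound holds for almost every $h/\omega$, when $\eta$ avoids a set of finite Lebesgue measure. Some exclusion is needed because doublets above the barrier become degenerate at special couplings, the Juddian points [12].

Equations (8) and (9) are our central results. Neither contains an adjustable parameter, and neither depends on $h/\omega$. On a log-log plot the tail has slope $-dI/dS$, where

$$\frac{dI}{dS}=\frac{\ln(1/\nu)}{2\,\mathrm{artanh}\sqrt{1-\nu}}.$$

This increases from 0 to 1 as $\nu$ decreases from 1 to 0. Hence $\gamma$ increases from 0 to $1/2$, and the tail is a power law with a slowly drifting exponent.

By Eq. (3), the same laws hold at any $\alpha\ge1$ if the rows of $G$ are orthogonal with norm $g$. Active photons thus produce both forms of slow relaxation even without frustration.

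*Tuning the frustration* — The results above assume $JT\ll1$. To reach $JT\gg1$ we send $N_b\to\infty$ at fixed $N_s$, $J$, $h$ and $\eta$. The photons are then fast, but they cannot be eliminated because $\eta$ is finite. The disorder-averaged magnetization converges to that of

$$H_{\rm eff}=-\sum_{j<k}J_{jk}\sigma^x_j\sigma^x_k+\sum_j\lambda_j\sigma^z_j,\qquad \lambda_j=h\,e^{-2\eta^2}L_{n_j}(4\eta^2).\tag{10}$$

The $J_{jk}$ are independent Gaussians of variance $J^2/N_s$, and $L_n$ is the Laguerre polynomial. The $n_j$ are drawn independently from $p_n$. This is a Sherrington–Kirkpatrick model in which the photon numbers act as quenched disorder in the transverse field.

For every $J$, $\eta$, $N_s$ and $T$, the disorder average in this model obeys

$$\mathbb E\,\overline M(T)\ge\sum_n\frac{p_n}{1+4h^2T^2e^{-4\eta^2}L_n(4\eta^2)^2},\tag{11}$$

with equality at $J=0$. Frustration therefore never accelerates the averaged relaxation, and in fact it slows it. Fix any $J/h>0$, and take the lower limit $N_s\to\infty$ followed by $\eta\to\infty$. Then

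$$\mathbb E\,\overline M(T)\ge m(\tau/2)-o(1)\qquad\text{for }\ln hT=\tau\sqrt\eta,\tag{12}$$

$$\mathbb E\,\overline M(T)\ge (hT)^{-\frac34\gamma(3\tau/4)-o(1)}\qquad\text{for }\ln hT=\tau\eta^2,\ \tau<1.\tag{13}$$

For all $\tau<2$, Eq. (11) gives the bound (13) with the exponent $\gamma(\tau)$.

According to Eq. (12), frustration at least doubles the number of decades needed to reach a given magnetization below $1/2$. The most deeply trapped spins exert a static random field on the others. This field turns coherent tunneling at rate $|\lambda_j|$ into flips at a rate no larger than order $\lambda_j^2/J$.

*The adiabatic limit* — Eliminating the photons at $\omega\gg\sigma^2,h$ gives $H_a=-\sum_{jk}W_{jk}\sigma^x_j\sigma^x_k+h\sum_j\sigma^z_j$, with $W=GG^T/\omega$ [7]. Writing $w=g^2/\omega$, we find for this Hamiltonian

$$|M(t)-\cos2ht|\le4w\,\delta(2+\delta)\,t .\tag{14}$$

As $\alpha\to\infty$ at fixed $\sigma^2/h$, the quantum spins precess freely, however strong the disorder.

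The classical equations used in DTWA behave differently. They retain the diagonal term $-w(s^x)^2$, which is a constant for a quantum spin one-half. At $\delta=0$ each classical spin starts from $(1,\pm1,\pm1)$ and conserves both its length and the energy $-w(s^x)^2+hs^z$. Therefore $w(s^x)^2\ge w-(\sqrt3+1)h$ at all times. For $w>(\sqrt3+1)h$, every trajectory stays magnetized forever.

DTWA thus predicts spurious freezing in this limit. This may contribute to the slow adiabatic relaxation of Ref. [7], and to the discrepancy reported in Ref. [8].

*Perspectives* — Our results establish logarithmic and algebraic relaxation as properties of the quantum model, and they separate the role of the photons from that of frustration. They are asymptotic. They do not cover the value $\alpha=10$ simulated in Ref. [7], and we do not identify the exponent fitted there with Eq. (9). At fixed $\alpha$, Eq. (3) controls only times short compared with $1/J$, so the limit $t\to\infty$ remains open.

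It would be interesting to know whether Eq. (12) is an equality, which requires control of the noise generated by the mobile spins. Photon losses are another natural extension, since they change the quantum numbers $n_j$ on which the mechanism rests.

---

## Supplemental Material

Below, $C$ and $c$ are positive constants. In Secs. B–D we set $\omega=1$ and take $\eta$ large. The constants there depend only on $h$, uniformly on compact subsets of $h>0$, and on fixed parameters such as $\tau$.

### A. Reduction to local oscillators

Write $G=QO$ with $OO^T=1$. Define $b_j=\sum_\lambda O_{j\lambda}a_\lambda$ and $X_j=b_j+b_j^\dagger$. The other $N_b-N_s$ modes decouple and stay empty. Then

$$H=\sum_jH_{R,j}+V,\qquad V=\sum_{kl}\epsilon_{kl}\,\sigma^x_kX_l,\qquad \epsilon=Q-g,$$

where $H_{R,j}=\omega b_j^\dagger b_j+g\sigma_j^xX_j+h\sigma_j^z$.

The singular values of a standard Gaussian $N_s\times N_b$ matrix lie within $\sqrt{N_s}+u$ of $\sqrt{N_b}$, with probability at least $1-2e^{-u^2/2}$ [16]. Hence $\limsup_{N_s\to\infty}\delta\le\alpha^{-1/2}$ almost surely.

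Let $\psi$ be the exact state and let $\chi^2=N_s^{-1}\sum_j\|X_j\psi\|^2$. We use $X_j^2\le4b_j^\dagger b_j+2$ and the conserved energy $\langle H\rangle=0$. Together with the Cauchy–Schwarz inequality, they give

$$\frac{\chi^2-2}4\le\eta(1+\delta)\chi+\frac h\omega,\qquad\text{so}\qquad \chi\le4\eta(1+\delta)+\sqrt{2+4h/\omega}.$$

Let $A_j(u)$ be $\sigma_j^x$ evolved for a time $u$ with $H_{R,j}$. It has norm one and acts only on site $j$. Duhamel's formula reads

$$\langle\sigma^x_j(t)\rangle-M_R(t)=i\int_0^tds\,\langle\psi(s)|[V,A_j(t-s)]|\psi(s)\rangle .$$

The part of $V$ that involves site $j$ is $\sigma^x_j(\epsilon X)_j+X_jF_j$, with $F_j=\sum_{k\ne j}\epsilon_{kj}\sigma^x_k$. Since $F_j$ commutes with $A_j$ and $X_j$, the integrand is at most

$$2\|(\epsilon X)_j\psi\|+2\|X_j\psi\|\,\|F_j\psi\|.$$

We have $\sum_j\|(\epsilon X)_j\psi\|^2\le N_s\|\epsilon\|^2\chi^2$ and $\sum_j\|F_j\psi\|^2\le4N_s\|\epsilon\|^2$. The average of the integrand over $j$ is therefore at most $6\|\epsilon\|\chi$. This proves Eq. (3).

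For $H_a$ we apply the same argument with free spins as the reference. Up to a constant, the terms that involve site $j$ are $-2\sigma^x_j[(W-w)\sigma^x]_j$. The error is then at most $4\|W-w\|t$, which gives Eq. (14).

### B. The doublet spectrum

Splitting the Rabi model by parity gives [12]

$$M_R(t)=\mathrm{Re}\,\langle0|e^{iH(h)t}e^{-iH(-h)t}|0\rangle,\qquad H(h)=H_0+h\Pi,$$

with $H_0=(b^\dagger+\eta)(b+\eta)$ and $\Pi=(-1)^{b^\dagger b}$. The eigenstates $\varphi_n$ of $H_0$ are displaced Fock states, with energies $n$ and overlaps $\langle0|\varphi_n\rangle=\sqrt{p_n}$.

In the Fock basis $H(h)$ is tridiagonal, with nonzero off-diagonal entries. Its eigenvalues $E_n(h)$ are therefore simple. Its real eigenvectors $\psi_n(h)$, continued from $\varphi_n$, have $c_n(h)=\langle0|\psi_n(h)\rangle>0$, because the first component of such an eigenvector cannot vanish. We set

$$\Delta_n=E_n(h)-E_n(-h),\qquad U(h)=\sum_n|\psi_n(h)\rangle\langle\varphi_n|.$$

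We use two known facts about Laguerre polynomials. The first is the bound

$$\left(\frac{n!}{(n+k)!}\right)^{1/2}y^{k/2}e^{-y/2}\,|L_n^{(k)}(y)|\le12\,(4y)^{-1/4}\qquad(n,k\ge0,\ y>0).$$

It follows from Theorem 1.1 of Ref. [17] by setting $x=1-2y/\beta$ in the Jacobi polynomial $P_n^{(k,\beta)}(x)$ and letting $\beta\to\infty$. At $y=4\eta^2$ the left side equals $|\langle\varphi_{n+k}|\Pi|\varphi_n\rangle|$. Hence

$$\sup_{m,n}|\langle\varphi_m|\Pi|\varphi_n\rangle|\le6\eta^{-1/2}.\tag{B1}$$

The second is the uniform Airy asymptotics [18] of

$$d_n=\langle\varphi_n|\Pi|\varphi_n\rangle=(-1)^ne^{-2\eta^2}L_n(4\eta^2).$$

Let $\nu=(n+\frac12)/\eta^2$ lie in a compact subset of $(0,\infty)$, and let $\eta^2|\nu-1|^{3/2}\to\infty$. Then

$$d_n=\frac{\cos(\vartheta_n-\pi/4)+o(1)}{\sqrt{2\pi}\,\eta\,(\nu-1)^{1/4}}\quad(\nu>1),\qquad d_n=\frac{e^{-\eta^2S(\nu)}\,[1+o(1)]}{\sqrt{8\pi}\,\eta\,(1-\nu)^{1/4}}\quad(\nu<1),\tag{B2}$$

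where $\vartheta_n=2\eta^2[\nu\arccos\nu^{-1/2}-\sqrt{\nu-1}]$.

We now show that, uniformly in $n$,

$$|E_n-n|+\|\psi_n-\varphi_n\|\le C\eta^{-1/2},\qquad\|U-1\|\le C\eta^{-1/2}\ln\eta,\qquad|\Delta_n-2hd_n|\le C\eta^{-1}\ln\eta .\tag{B3}$$

Let $\Pi_{kn}=\langle\psi_k|\Pi|\psi_n\rangle$ and $\mu(h)=\sup_{k,n}|\Pi_{kn}|$. Derivatives with respect to $h$ obey the level-dynamics equations [19]

$$\dot E_n=\Pi_{nn},\qquad\dot\psi_n=\sum_{k\ne n}\frac{\Pi_{kn}}{E_n-E_k}\psi_k,\qquad\ddot E_n=2\sum_{k\ne n}\frac{\Pi_{kn}^2}{E_n-E_k}.$$

As long as $|E_k-k|\le1/4$ for all $k$, we have $\|\dot\psi_n\|\le C\mu$. Thus $\mu(h)\le\mu(0)+C\int\mu$, and Gronwall's inequality with (B1) gives $\mu\le C\eta^{-1/2}$. This proves the first bound in (B3). It also shows that the condition $|E_k-k|\le1/4$ persists at large $\eta$.

For the third bound, split $\ddot E_n$ at $|k-n|=\eta$ and use $\sum_k\Pi_{kn}^2=1$. The result is $|\ddot E_n|\le C\eta^{-1}\ln\eta$, and Taylor's formula applies.

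For the second bound, note that $U^\dagger\dot U$ has off-diagonal entries $\Pi_{kn}/(E_n-E_k)$ and zero diagonal. Replacing the denominator by $n-k$ changes its norm by at most $C\mu$, by the Schur test. The diagonals with $|n-k|\le\eta$ then contribute at most $C\mu\ln\eta$. The remaining diagonals sum to

$$\int_0^{2\pi}\frac{ds}{2\pi}\,f(s)\,e^{is\hat n}\Pi e^{-is\hat n},\qquad f(s)=\sum_{|l|>\eta}\frac{e^{ils}}{l},$$

where $\hat n\psi_n=n\psi_n$. The norm of this operator is at most $\|f\|_{L^2}\le C\eta^{-1/2}$. This completes the proof of (B3).

Equation (4) follows by inserting $e^{-iH(h)t}=U(h)\,e^{-iE(h)t}\,U(h)^\dagger$ into $M_R$ and replacing each $U$ by 1.

### C. Tunneling below the barrier

The error in (B3) is too large to resolve exponentially small splittings, so we prove Eq. (5) in the position representation. Put

$$x_0=\sqrt2\,\eta,\qquad y=x+x_0,\qquad y_n=\sqrt{2n+1},\qquad\kappa(x)=\sqrt{y^2-y_n^2}.$$

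The eigenfunction $u$ of $H(\pm h)$ solves

$$u''(x)=v(x)u(x)\pm2h\,u(-x),\qquad v=y^2-2E_n-1 .\tag{C1}$$

By assumption $\Lambda=x_0^2-y_n^2\ge\eta^{3/4}$. The action under the barrier is

$$\mathcal A=\int_{y_n}^{x_0}\kappa\,dy=\tfrac12\eta^2S(\nu)\ge c\,\eta^{1/8}.$$

We write $f\asymp g$ when $\eta^{-C}\le f/g\le\eta^C$.

*Decaying solutions.* Consider the window $y\in y_n+(n+1)^{-1/6}[h+1,h+2]$, which lies in $x<0$. In this window and to its right, $v$ is increasing and $v-2h\ge1$. Let $x=-a$ be any point of the window.

For $|s|\le2h$, let $F_s$ be the positive solution of $F''=(v+s)F$ on $[-a,\infty)$ that decays at $+\infty$. The function $r=-F_s'/F_s$ obeys $r'=r^2-(v+s)$. It satisfies

$$\sqrt{v(x)+s}\le r(x)\le\sqrt{v(x+1)+s}+1 .$$

Indeed, if the first inequality failed, $r$ would become negative, and if the second failed, $r$ would blow up.

It follows that $0\le r-\sqrt{v+s}\le r'/r$, whose integral up to $x=x_0$ is $O(\ln\eta)$. Replacing $\sqrt{v+s}$ by $\kappa$ also costs $O(\ln\eta)$, because $v+s\ge1+(x+a)^2$. Therefore

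$$\frac{F_s(x_2)}{F_s(x_1)}\asymp\exp\left(-\int_{x_1}^{x_2}\kappa\,dx\right),\qquad -a\le x_1\le x_2\le x_0.\tag{C2}$$

Since $r\ge1$, we also have $\|F_s\|_{L^2(x_1,\infty)}\le F_s(x_1)$. The same estimates at $h=0$ show that $\varphi_n$ has exponentially small norm on $x>0$.

*A matching point.* In the window, $c(n+1)^{-1/12}\le\varphi_n\le1$, by the turning-point asymptotics of Hermite functions [20]. The squared norm of $\varphi_n$ there is thus at least $c\eta^{-2/3}$. By (B3), the squared norm of $|u(x)-\varphi_n(x)|+|u(-x)|$ there is at most $C\eta^{-1}$. We can therefore choose $a$ so that

$$\tfrac12\varphi_n(-a)\le u(-a)\pm u(a)\le\tfrac32\varphi_n(-a).\tag{C3}$$

*Comparison.* Let $u_e=u(x)+u(-x)$ and $u_o=u(x)-u(-x)$. On $[-a,0]$, Eq. (C1) becomes

$$-u_e''+(\bar v\pm2h)u_e-\beta u_o=0,\qquad-u_o''+(\bar v\mp2h)u_o-\beta u_e=0,$$

with $u_e'(0)=u_o(0)=0$. Here $\beta=2x_0|x|$ and $\bar v=v+\beta$.

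The off-diagonal couplings are nonpositive, and the quadratic form is positive because $v-2h\ge1$. The system therefore obeys the maximum principle, as one sees by testing it against the negative parts of the two components.

The even and odd parts of $F_{2h}$ form a subsolution, and those of $F_{-2h}$ form a supersolution. Both pairs satisfy the conditions at $x=0$. Comparing them with $(u_e,u_o)$ at $x=-a$ by means of (C3), we obtain

$$\frac{\varphi_n(-a)}4\frac{F_{2h}(x)}{F_{2h}(-a)}\le u(x)\le3\varphi_n(-a)\frac{F_{-2h}(x)}{F_{-2h}(-a)},\qquad-a\le x\le0.\tag{C4}$$

The action between the turning point and $-a$ is $O(1)$. Hence $u(0)\asymp e^{-\mathcal A}$.

Next let $f=F_0/F_0(0)$ and $K=\int_0^\infty f(x)u(-x)\,dx$. By (C2) and (C4), the integrand on $[0,a]$ is positive and at most $\eta^Ce^{-\mathcal A}$. It is at least $\eta^{-C}e^{-\mathcal A}$ for $x\le c/\eta$.

The integral over $x>a$ is bounded in modulus by $f(a)$. Since $a\ge\Lambda/(4x_0)$ and $\kappa(a)^2\le4\Lambda$,

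$$\int_0^a[\kappa(x)-\kappa(-x)]\,dx\ge\frac{x_0a^2}{\kappa(a)}\ge c\,\eta^{1/8}.$$

Thus $f(a)\le\eta^Ce^{-\mathcal A-c\eta^{1/8}}$, which is negligible. We conclude that $K\asymp e^{-\mathcal A}$.

*The splitting.* We follow Herring's Wronskian method [21], with subscripts $\pm$ referring to $\pm h$. By (C1), the Wronskian $\mathcal W=u_+u_-'-u_+'u_-$ has derivative $2\Delta_nu_+u_-$ plus an even function of $x$. Hence

$$\mathcal W(0)=-\Delta_n\int\mathrm{sgn}(x)\,u_+u_-\,dx.$$

Integrating the equations for $u_\pm$ and $f_\pm$ over $x>0$ gives

$$u_\pm'(0)=f_\pm'(0)u_\pm(0)\mp2hK_\pm,\qquad f_+'(0)-f_-'(0)=2\Delta_n\int_0^\infty f_+f_-\,dx.$$

Combining these identities,

$$\Delta_n\left[-\int\mathrm{sgn}(x)\,u_+u_-\,dx+2u_+(0)u_-(0)\int_0^\infty f_+f_-\,dx\right]=2h\,[u_+(0)K_-+u_-(0)K_+].$$

The bracket on the left is $1+o(1)$ by (B3). Both terms on the right are positive and $\asymp e^{-2\mathcal A}$. This proves Eq. (5).

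### D. The relaxation laws

By Eq. (3), the difference between $M$ and $M_R$ is $O(\eta^{-1/4})$ in case (i). In cases (ii) and (iii) it is $O(\eta^2T^{-1/2})$, both on $[0,T]$ and after time averaging. Since $\gamma<1/2$, it is negligible in all three cases, and we may work with $M_R$.

*Plateau.* Under $p_n$, the variable $z=(n-\eta^2)/\eta$ tends to a standard Gaussian. For $z<0$, Eq. (5) gives $\Delta_nt\to0$. For $z>0$, Eqs. (B2) and (B3) give

$$\eta^{3/4}\Delta_n/h=\sqrt{2/\pi}\,z^{-1/4}\cos(\vartheta_n-\pi/4)+o(1).\tag{D1}$$

The phase advances by $2\sqrt{z/\eta}\,[1+o(1)]$ per level. It completes a period in $O(\sqrt\eta)$ levels, over which $z$ and $p_n$ are asymptotically constant. The phase is therefore asymptotically uniform and independent of $z$. Averaging Eq. (4) over it gives Eq. (7).

*Logarithmic regime.* Near $\nu=1$ we have $S\simeq\frac43(1-\nu)^{3/2}$. For fixed $z<0$, Eq. (5) thus gives

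$$-\ln|\Delta_n|/\sqrt\eta\to\tfrac43|z|^{3/2}.$$

Levels with $z<-(3\tau/4)^{2/3}$ have $T\Delta_n\to0$, and their total weight tends to $m(\tau)$. On the remaining levels $T|\Delta_n|\to\infty$ in probability, by Eqs. (5) and (D1). Averaging Eq. (4) over time proves Eq. (8).

The mean square on $[0,T]$ of the contribution of the remaining levels is at most

$$\sum_{m,n}p_mp_n\min\left\{1,\ \frac1{T\,\big||\Delta_m|-|\Delta_n|\big|}\right\}.$$

The limiting laws of $\eta^{3/4}|\Delta_n|$ above the barrier and of $\ln|\Delta_n|/\sqrt\eta$ below it have no atoms. This sum therefore tends to zero, which proves the second statement in (ii).

*Algebraic regime.* The error in Eq. (4) is now too large, so we expand $M_R$ exactly. Terms that connect different doublets have frequencies at least $|m-n|-\frac12$, and their total contribution to $\overline M_R$ is $O(T^{-2})$. With $\rho_n=c_n(h)c_n(-h)>0$, Eq. (B3) gives

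$$\overline M_R(T)=[1+o(1)]\sum_n\frac{\rho_n}{1+T^2\Delta_n^2}+O(T^{-2}).\tag{D2}$$

To estimate the weights, fix $\beta\ge0$ and let $\xi_\pm=e^{-\beta H(\pm h)/2}|0\rangle$ and $\xi_0=e^{-\beta H_0/2}|0\rangle$. In the basis $(-1)^k|k\rangle$, the semigroup of $H_0$ has nonnegative entries and $\Pi$ is diagonal. The Trotter formula then gives, entry by entry,

$$e^{-\beta h/2}\xi_0\le\xi_\pm\le e^{\beta h/2}\xi_0.$$

Since $\|U-1\|\to0$,

$$\sum_n\rho_ne^{-\beta n}=[1+o(1)]\,\langle U(h)^\dagger\xi_+|U(-h)^\dagger\xi_-\rangle=\exp\!\left[\eta^2(e^{-\beta}-1)+O(1)\right].$$

Chernoff's bound and exponential tilting, with $e^{-\beta}$ near $\nu$, now yield

$$\sum_{n\le\nu\eta^2}\rho_n=e^{-\eta^2[I(\nu)+o(1)]},\qquad0<\nu<1.\tag{D3}$$

All terms in the sum (D2) are positive. Keeping those with $\nu$ slightly below $\nu_\tau$ proves the lower bound in Eq. (9).

For the upper bound we treat three groups of levels.

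First take $n\le\eta^2-\eta^{3/4}$. By Eqs. (5) and (D3), the contribution of these levels is at most $e^{-\eta^2[R+o(1)]}$, where

$$R=\min_\nu\{I(\nu)+2\max[\tau-S(\nu),0]\}.$$

Because $0<dI/dS<1$, the minimum is $I(\nu_\tau)$.

Second, take $n>4\eta^2$. In the Fock basis the entries of $H(\pm h)+h$ are nonnegative and bounded by those of $H_0+2h$. Hence

$$\langle0|4^{H(\pm h)}|0\rangle\le Ce^{3\eta^2}.$$

These levels therefore have total weight at most $Ce^{-2\eta^2}$, which is negligible since $I<1$.

Third, the levels in between contribute $T^{-2}e^{o(\eta^2)}$, provided that

$$|\Delta_n|\ge e^{-C\eta\ln^2\eta}\qquad\text{for }\eta^2-\eta^{3/4}<n\le4\eta^2.\tag{D4}$$

It remains to prove (D4) for generic parameters.

*Accidental degeneracies.* We use Cartan's minimum-modulus theorem [22]. Let $f$ be analytic for $|\zeta|\le2eR_0$, with $f(0)=1$ and $|f|\le B$, and let $0<\varepsilon<1$. Then

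$$\ln|f|\ge-\left[2+\ln\frac{3e}{2\varepsilon}\right]\ln B$$

in $|\zeta|\le R_0$, outside discs whose radii sum to at most $4\varepsilon R_0$.

Let $\eta\in[k,k+1]$ with $k$ a large integer, and let $(k-1)^2\le n\le4(k+1)^2$. The function $d_n(\eta)$ is entire. With $P=i(b^\dagger-b)$ and $s=2\,\mathrm{Im}\,\eta$,

$$|d_n|^2\le\langle n|e^{2sP}|n\rangle=e^{2s^2}L_n(-4s^2)\le e^{2s^2+4|s|\sqrt n}.$$

By (B2), $|d_n|\ge c/k$ at some point of $[k-3,k-2]$. Apply the theorem around that point, with $R_0=4$ and $\varepsilon=k^{-4}$. It gives $\ln|d_n|\ge-Ck\ln k$ outside a set of $\eta$ of measure $O(k^{-4})$.

Now fix $\eta$ outside this set. On the circle $|\zeta-n|=1/2$, Eq. (B1) bounds the Hilbert–Schmidt norm of $(H_0-\zeta)^{-1}\Pi(H_0-\zeta)^{-1}$ by $C\eta^{-1/2}$. The Neumann series for the resolvent of $H(h)$ on this circle thus converges for complex $|h|\le c\eta^{1/4}$. In that disc $E_n(h)$ is analytic and $|E_n-n|<1/2$.

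So $\Delta_n(h)/h$ is analytic and bounded, and equals $2d_n$ at $h=0$. A second application of the theorem gives (D4) for $h$ in any compact subset of $(0,\infty)$, outside a set of measure $O(k^{-4})$.

There are $O(k^2)$ levels, so the excluded pairs $(\eta,h)$ have area $O(k^{-2})$. This is summable in $k$. By Fubini's theorem, the excluded values of $\eta$ have finite measure for almost every $h$. This completes the proof of (iii).

### E. The frustrated limit

*Effective Hamiltonian.* Let $B_j=\omega^{-1}\sum_kQ_{jk}(b_k^\dagger-b_k)$. The polaron transformation $\exp(\sum_j\sigma^x_jB_j)$ leaves each $\sigma^x_j$ unchanged and maps $H$ to

$$\omega\sum_jb_j^\dagger b_j-\sum_{jk}W_{jk}\sigma^x_j\sigma^x_k+h\sum_j\sigma^z_je^{-2\sigma^x_jB_j}.$$

The diagonal of $W$ contributes a constant, which we drop.

Let $N_b\to\infty$ at fixed $N_s$, $J$, $h$ and $\eta$. Then $\omega\to\infty$ and $Q/\omega\to\eta$ times the identity. By the central limit theorem, the variables $2W_{jk}$ with $j<k$ converge jointly in law to the $J_{jk}$. Since $M$ is bounded, we may compute its expectation on a probability space where these limits hold almost surely.

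The last two terms of the Hamiltonian are then bounded and converge strongly. In the interaction picture their Dyson series converges uniformly. As $\omega\to\infty$, the Riemann–Lebesgue lemma replaces them, term by term, by the part that conserves the total photon number.

Each limiting displacement acts on a single oscillator, so this part conserves every $n_j$ and equals $H_{\rm eff}$. The transformed initial state tends to a product of coherent states of amplitude $\eta$. The $n_j$ are therefore independent with law $p_n$, which proves Eq. (10).

*Positivity.* Condition on the $\lambda_j$. Conjugation by any product of the $\sigma^z_k$ preserves the law of $H_{\rm eff}$. Hence

$$\mathbb E\langle\sigma^x_j(t)\rangle=2^{-N_s}\,\mathbb E\,\mathrm{Tr}[\sigma^x_j(t)\sigma^x_j]=\int\cos(\Omega t)\,d\mu_j(\Omega).$$

Here $\mu_j$ is a probability measure. Its second moment is $4\lambda_j^2$, because $[H_{\rm eff},\sigma^x_j]=2i\lambda_j\sigma^y_j$. Jensen's inequality gives

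$$\mathbb E\,\overline{\langle\sigma^x_j\rangle}(T)=\int\frac{d\mu_j(\Omega)}{1+\Omega^2T^2}\ge\frac1{1+4\lambda_j^2T^2}.\tag{E1}$$

This proves Eq. (11) and shows that every spin contributes a nonnegative amount. Keeping the levels with $\nu$ slightly below $\nu_\tau$ and using (B2) gives the exponent $\gamma(\tau)$ for $\tau<2$.

*Averaging over a static field.* We need an operator version of the trace identity of Zakharov–Shabat scattering theory [23], and we include a short proof. Let a spin start in the state $\sigma^x=+1$, with the other spins in any pure state, and let

$$H(b)=H'+b\sigma^x+\lambda\sigma^z,\qquad[H',\sigma^x]=0.$$

Let $P(b,t)$ be the probability of finding $\sigma^x=-1$. Let $\mathcal S(b)$ be the overlap between the evolved state and the state evolved at $\lambda=0$. Then $P\le1-|\mathcal S|^2\le2\,\mathrm{Re}(1-\mathcal S)$.

Ordering the Dyson series in $\lambda$ by the total time $u$ spent in the flipped state gives

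$$\mathcal S(b)=1+\int_0^tk(u)\,e^{2ibu}\,du.$$

The term of order $\lambda^{2l}$ in $k$ is bounded by $\lambda^{2l}t^lu^{l-1}/[l!\,(l-1)!]$. Thus $k$ is bounded, and only $l=1$ survives as $u\to0$, giving $k(0^+)=-\lambda^2t$. Integrating against $e^{-\varepsilon|b|}$ and letting $\varepsilon\to0$, we find

$$\int P(b,t)\,db\le-2\,\mathrm{Re}\lim_{\varepsilon\to0}\int_0^t\frac{2\varepsilon\,k(u)}{\varepsilon^2+4u^2}\,du=\pi\lambda^2t .\tag{E2}$$

*The field of the trapped spins.* Let $F$ be the set of spins with $|\lambda_k|\le\lambda_F$, and suppose that $q=|F|/N_s>0$. For $j\notin F$, define $b=-\sum_{k\in F}J_{jk}$. This Gaussian variable has variance $qJ^2$ and is independent of the orthogonal combinations of the couplings. It enters $H_{\rm eff}$ only through

$$b\,\sigma^x_jY,\qquad Y=\frac1{|F|}\sum_{k\in F}\sigma^x_k.$$

The flip amplitude of spin $k$ grows at a rate at most $|\lambda_k|$, so $\|(1-Y)\psi(t)\|\le2\lambda_Ft$. By Duhamel's formula, replacing $Y$ by 1 changes the state by at most $|b|\lambda_Ft^2$.

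After this replacement, Eq. (E2) applies. The density of $b$ is at most $(2\pi qJ^2)^{-1/2}$. The flip probability of spin $j$ in the original model therefore satisfies

$$\mathbb E\,P_j(t)\le\sqrt{\frac{2\pi}q}\;\frac{\lambda_j^2t}J+2J^2\lambda_F^2t^4,\tag{E3}$$

uniformly in $N_s$. Its magnetization is $1-2P_j$.

Choose $\lambda_F=h(hT)^{-2-\varepsilon}$ with $\varepsilon$ small. The time average of the second term in (E3) then vanishes as $\eta\to\infty$. By (E1), the spins in $F$ keep their magnetization. By the law of large numbers, $q$ tends to the probability of $|\lambda|\le\lambda_F$ as $N_s\to\infty$.

For $\ln hT=\tau\sqrt\eta$, Eq. (B2) gives $q\ge m(3\tau)-o(1)$, which stays positive. By (E3), every spin with $|\lambda_j|\le h(hT)^{-1/2-\varepsilon}$ has averaged magnetization $1-o(1)$. The fraction of such spins is at least $m(\tau/2+\varepsilon\tau)-o(1)$. All other spins contribute nonnegatively by (E1). Letting $\varepsilon\to0$ proves Eq. (12).

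For $\ln hT=\tau\eta^2$ with $\tau<1$, take $\varepsilon$ so small that $(2+\varepsilon)\tau<2$. Equation (B2) and $\gamma<1/2$ give $q\ge(hT)^{-1-\varepsilon/2-o(1)}$. By (E3), every spin with $|\lambda_j|\le h(hT)^{-3/4-\varepsilon}$ keeps its magnetization. The fraction of such spins is at least

$$\exp\{-\eta^2[I(\nu_{(3/4+\varepsilon)\tau})+o(1)]\}.$$

Using (E1) for the other spins and letting $\varepsilon\to0$ proves Eq. (13).
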